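\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[Toggles and orientation-reversing pseudo-Anosov maps]{Toggle tetrahedra and the smallest stretch factors of orientation-reversing fully-punctured pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal stretch factor of an orientation-reversing fully-punctured pseudo-Anosov map for every even Euler characteristic, with no assumption on the puncture orbits. For odd Euler characteristic $\chi\le-5$ we prove the optimal bound $\lambda^{-\chi}\ge\mu^5$, where $\mu$ is the golden ratio. We also show that exactly six normalized stretch factors lie below the square of the silver ratio. This proves both conjectures of Lanneau, Liechti and Tsang on these maps. The main tool is the inequality $\lambda^{-\chi}\ge\mu^T$, where $T$ is the number of toggle tetrahedra in the veering triangulation.
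\end{abstract}

\maketitle

\section{Introduction}

How small can the stretch factor $\lambda(f)$ of a pseudo-Anosov map $f:S\to S$ be? The question is most tractable for \emph{fully-punctured} maps, whose foliations are singular only at the punctures. The natural quantity is then the \emph{normalized stretch factor} $\lambda(f)^{-\chi(S)}$. Write $\mu=\frac{1+\sqrt5}{2}$ and $\sigma=1+\sqrt2$ for the golden and silver ratios.

For orientation-preserving maps with at least two puncture orbits, Hironaka and Tsang \cite{HT22} proved the lower bound $\mu^4$ and found the minimum for each even Euler characteristic. Tsang \cite{Tsa23} treated a single puncture orbit by a computer search, and showed that exactly six normalized stretch factors lie below $\mu^4$.

Lanneau, Liechti and Tsang \cite[Theorem 1.1]{LLT24} studied orientation-reversing maps. They proved $\lambda(f)^{-\chi(S)}\ge\sigma^2\approx5.828$ when $-\chi(S)\ge4$ and $f$ has at least two puncture orbits. Under the same hypothesis they conjectured the exact minimum for even Euler characteristic \cite[Conjecture 7.1]{LLT24}, and they asked whether odd Euler characteristic forces larger values. We settle both points and remove the hypothesis on puncture orbits.

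\begin{thm}\label{thm:main}
Let $f$ be an orientation-reversing fully-punctured pseudo-Anosov map of an orientable finite-type surface $S$, and suppose that $n=-\chi(S)\ge4$.
\begin{enumerate}
\item If $n=2k$, then $\lambda(f)\ge\delta_k$, where $\delta_k$ is the largest root of
$$\begin{cases}t^{2k}-t^{k+1}-t^{k-1}-1&\text{for $k$ even,}\\ t^{2k}-t^{k+2}-t^{k-2}-1&\text{for $k$ odd.}\end{cases}$$
Equality is attained for every $k\ge2$.
\item If $n$ is odd, then $\lambda(f)^n\ge\mu^5\approx11.090$. Equality is attained for $n=5$, and the minimum of $\lambda(f)^n$ tends to $\mu^5$ as $n\to\infty$ through odd integers.
\end{enumerate}
In both cases $\lambda(f)^n>\sigma^2$.
\end{thm}

The maps attaining equality in (1) are those of \cite{LLT24,LS20}. The constant in (2) is optimal, but we do not determine the exact minimum for an individual odd $n\ge7$.

The three smallest normalized stretch factors, and the density of the values in $[\sigma^2,\infty)$, were found in \cite[Theorem 1.3]{LLT24}. The interval $(\mu^2,\sigma^2)$ was left open. Our second result completes the picture and proves \cite[Conjecture 7.2]{LLT24}.

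\begin{thm}\label{thm:set}
The normalized stretch factors of orientation-reversing fully-punctured pseudo-Anosov maps consist of the six numbers
$$\mu,\qquad\sigma,\qquad\mu^2,\qquad\frac{3+\sqrt{13}}2,\qquad\mu^3,\qquad\frac{5+\sqrt{29}}2$$
together with a dense subset of $[\sigma^2,\infty)$. In particular, their smallest accumulation point is $\sigma^2$.
\end{thm}

Both theorems rest on an inequality for the veering triangulation, whose tetrahedra come in two types, toggles and fans.

\begin{thm}\label{thm:toggle}
Let $f:S\to S$ be a fully-punctured pseudo-Anosov map, either preserving or reversing the orientation. If the veering triangulation of its mapping torus has $T$ toggles, then
$$\lambda(f)^{-\chi(S)}\ge\mu^{T}.$$
\end{thm}

The closest earlier result is due to Tsang \cite{Tsa23}, who followed widths along the dual graph to bound the number of all tetrahedra by $\frac12P^2$, where $P$ is the normalized stretch factor. Theorem \ref{thm:toggle} counts only toggles, but its bound is logarithmic in $P$.

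\textbf{Outline of the proof of Theorems \ref{thm:main} and \ref{thm:set}.}
The proofs in \cite{HT22,LLT24} combine McMullen's clique polynomials \cite{McM15} with a train track whose construction needs two puncture orbits. We use neither. Instead we attach a ratio of widths to each face of the veering triangulation, and obtain Theorem \ref{thm:toggle} from the inequality of arithmetic and geometric means. For orientation-reversing maps $T\equiv n\pmod2$. So below $\mu^4$ for even $n$, and below $\mu^5$ for odd $n$, there are at most three toggles. We analyze these triangulations by hand. Only the case $n=6$, where $\delta_3^6>\mu^4$, needs a separate argument.

\textbf{Organization.}
Section \ref{sec:background} sets up the veering triangulation. Section \ref{sec:count} proves Theorem \ref{thm:toggle} and some constraints on the toggles, which Section \ref{sec:small} applies to the case $T\le3$. The lower bounds in Theorem \ref{thm:main} are proved in Section \ref{sec:lower} and their sharpness in Section \ref{sec:sharp}. Section \ref{sec:set} proves Theorem \ref{thm:set}, and Section \ref{sec:questions} describes what remains open.

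\section{Background}\label{sec:background}

\subsection{Pseudo-Anosov maps}
Throughout, $S$ is a connected orientable surface of finite type, $n=-\chi(S)$, and $f$ is a fully-punctured pseudo-Anosov map with stretch factor $\lambda$. As in \cite{LLT24}, a puncture may have any number $j\ge1$ of prongs.

We use the flat structure in which the invariant foliations are horizontal and vertical, and $f$ divides widths by $\lambda$ and multiplies heights by $\lambda$. No saddle connection is horizontal or vertical. The map $f$ changes the signs of slopes exactly when it reverses the orientation.

\subsection{The veering triangulation}
Consider immersed rectangles with horizontal and vertical sides and no puncture in their interior. A maximal such rectangle has one puncture inside each side, and the six segments joining these punctures span a \textbf{tetrahedron}. Its \textbf{bottom edge} $e$ joins the two vertical sides, and its \textbf{top edge} $e'$ joins the two horizontal sides.

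\begin{thm}[Agol \cite{Ago11}, Gu\'eritaud {\cite[Theorem 1.1 and Section 2]{Gue16}}]\label{thm:AG}
There is a bi-infinite sequence of ideal triangulations of $S$, each obtained from the previous one by flipping the bottom edge of a tetrahedron to its top edge, in which every tetrahedron occurs once. Stacked in this order, the tetrahedra triangulate $S\times\RR$. The map $f$ permutes them with finitely many orbits.
\end{thm}

The references assume that $f$ preserves the orientation. In general we apply them to $f^2$, and note that $f$ itself permutes the maximal rectangles. The quotient by $f$ is the \textbf{veering triangulation} of the mapping torus. Each edge is the top edge of one tetrahedron and the bottom edge of one tetrahedron.

Label the other four edges of a tetrahedron $a,b,c,d$, so that the bottom faces are $(e,a,b)$ and $(e,c,d)$, the top faces are $(e',b,c)$ and $(e',d,a)$, and the slopes of $a$ and $c$ have the same sign as that of $e'$. The slopes of $b$ and $d$ then have the other sign. Denoting widths by the same letters,
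\begin{equation}\label{eq:widths}
e=a+b=c+d,\qquad c=e'+b,\qquad e=e'+b+d.
\end{equation}
The tetrahedron is a \textbf{fan} if the slopes of $e$ and $e'$ have the same sign, and a \textbf{toggle} otherwise.

In every face, the slopes of the widest and the tallest edge have the same sign. We call the third edge \textbf{minor}. Up to the symmetry $(a,b)\leftrightarrow(c,d)$, the roles are as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
&\text{widest}&\text{tallest}&\text{minor}\\\hline
(e,a,b)\text{ in a fan}&e&a&b\\
(e,a,b)\text{ in a toggle}&e&b&a\\
(e',b,c)&c&e'&b
\end{array}
\end{equation}

\subsection{The dual graph}
Let $\Gamma$ be the directed graph whose vertices are the $f$-orbits of tetrahedra and whose arrows are the $f$-orbits of faces, directed upwards. We still call these tetrahedra and faces. The graph is finite and connected. Each vertex has two \textbf{inputs}, its bottom faces, and two \textbf{outputs}, its top faces. Let $T$ be the number of toggles in $\Gamma$.

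The \textbf{length} of a face $F$ is $\ell(F)=\log_\lambda(w/w')$, where $w$ and $w'$ are the widths of the tetrahedra below and above it. A face traversed backwards counts negatively. A closed path in $\Gamma$ lifts to a path from a tetrahedron $t$ to some $f^j(t)$, and its length is $j$. So closed paths have integer length, and some closed path has length $1$.

Color each face of $S\times\RR$ by the sign of the slope of its widest edge. The four faces of a fan have the same color, whereas the inputs of a toggle have one color and its outputs the other. By connectedness, this rule determines the coloring up to a global swap. If $f$ reverses the orientation, then it swaps the colors, so:
\begin{enumerate}
\item[(C1)] the length of a directed closed path in $\Gamma$ has the parity of the number of times it passes through a toggle;
\item[(C2)] the arrows of $\Gamma$ cannot be colored according to this rule.
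\end{enumerate}

Define two permutations of the faces. The involution $\iota$ exchanges the two inputs of each tetrahedron. The permutation $\beta$ sends $(e,a,b)$ to $(e',b,c)$ and $(e,c,d)$ to $(e',d,a)$. Then $\iota'=\beta\iota\beta^{-1}$ exchanges the two outputs of each tetrahedron.

At a fan, $F$ and $\beta F$ have the same minor edge. Since $f$ shrinks widths, every cycle of $\beta$ therefore passes through a toggle. Cutting these cycles at the toggles divides the faces into $2T$ directed paths, which we call \textbf{lines}. A line $L$ has a first face $L^-$ and a last face $L^+$. It passes through fans $\nu(L)$ times, and so has $\nu(L)+1$ faces. We call $L$ \textbf{bare} if $\nu(L)=0$. At each fan two lines \textbf{cross}, or one line crosses itself, so $\sum_L\nu(L)$ is even.

The \textbf{toggle graph} has the toggles as vertices and the lines as arrows. We let $\iota$ and $\beta$ act on lines by
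$$(\iota L)^+=\iota(L^+),\qquad(\beta L)^-=\beta(L^+),$$
and we put $\alpha=\beta\iota$ on lines. At each toggle, $\alpha$ and $\beta$ are the two ways of matching incoming with outgoing lines.

\begin{lemma}\label{lem:prongs}
The cycles of $\beta$ on lines correspond to the $f$-orbits of vertical prongs, and those of $\alpha$ to the $f$-orbits of horizontal prongs. The length of a cycle, as a closed path in $\Gamma$, is the size of the orbit. In particular $\sum_F\ell(F)=2n$.
\end{lemma}

\begin{proof}
Each triangulation in Theorem \ref{thm:AG} has $2n$ triangles. Exactly one vertical prong starts into each triangle, at the vertex opposite the widest edge. Likewise one horizontal prong starts at the vertex opposite the tallest edge. By \eqref{eq:table}, a flip passes the vertical prong of $F$ to $\beta F$. It passes the horizontal prong to $\beta F$ at a fan, and to $\beta\iota F$ at a toggle.
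\end{proof}

A face $F$ is an output of a tetrahedron, whose top edge is the tallest edge of $F$. Follow the successive faces on the same side of this edge until it becomes the widest edge. We call the resulting path the \textbf{side} starting at $F$, and write $\psi F$ for its last face. The next lemma restates \cite[Observation 2.6]{FG13}.

\begin{lemma}\label{lem:sides}
If $F$ is an input of a fan, its side is $(F,\beta\iota F)$. The side of a toggle input $L^+$ consists of $L^+$, the whole line $\beta L$, and $(\alpha\beta L)^-$. The sides starting at the two outputs of a tetrahedron have equal length and end at the two inputs of one tetrahedron. Thus $\psi$ is a permutation with $\psi\iota'=\iota\psi$.
\end{lemma}

\begin{proof}
Use \eqref{eq:table} with $F=(e,a,b)$. At a fan the tallest edge is $a$, which is the widest edge of $\beta\iota F$. At a toggle it is $b$, which is the minor edge all along the next line. Finally, the minor edge of any line $K$ is the edge $a$ of the toggle at its end, so it is the widest edge of $(\alpha K)^-$. Both sides of an edge run from the tetrahedron below it to the tetrahedron above it.
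\end{proof}

\section{Counting toggles}\label{sec:count}

\subsection{The main inequality}
For a face $F$, let $r(F)\in(0,1)$ be the width of its minor edge divided by the width of its widest edge.

\begin{prop}\label{prop:ineq}
Let $p=\lambda^{-n/T}$. Then
$$p^{2T}=\prod_Lr(L^-)\qquad\text{and}\qquad(p+p^2)^{2T}\le\prod_L\bigl(1-r(L^-)\bigr)^{\nu(L)}.$$
\end{prop}

\begin{proof}
Let $F=(e,a,b)$. Then $r(\beta F)=b/c$ and $\lambda^{-\ell(\beta F)}=c/e$. So \eqref{eq:widths} and \eqref{eq:table} give
\begin{align}
r(\beta F)&=\frac{r(F)}{1-r(\iota F)},&\lambda^{-\ell(\beta F)}&=\frac{r(F)}{r(\beta F)}&&\text{at a fan,}\label{eq:fan}\\
r(\beta F)&=\frac{1-r(F)}{r(\iota F)},&\lambda^{-\ell(\beta F)}&=r(\iota F)&&\text{at a toggle.}\label{eq:tog}
\end{align}
Multiply the formulas for $\lambda^{-\ell(\beta F)}$ over all $F$. The fan terms telescope along the lines, and Lemma \ref{lem:prongs} gives
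$$\lambda^{-2n}=\prod_L\frac{r(L^-)}{r(L^+)}\cdot\prod_Lr(L^+)=\prod_Lr(L^-).$$
So $p$ is the geometric mean of the $r(L^-)$. Let $q$ be the geometric mean of the $r(L^+)$.

For numbers $r_i\in(0,1)$, the geometric means of the $r_i$ and of the $1-r_i$ add up to at most $1$, because the arithmetic means add up to $1$. Multiplying the first formula of \eqref{eq:tog} over all toggle inputs therefore gives
$$(pq)^{2T}=\prod_L\bigl(1-r(L^+)\bigr)\le(1-q)^{2T}.$$
Hence $1/q\ge1+p$.

By \eqref{eq:fan}, $r$ increases along each line. Multiplying the first formula of \eqref{eq:fan} over all fan inputs, we get
$$(p+p^2)^{2T}\le(p/q)^{2T}=\prod_{F\text{ a fan input}}\bigl(1-r(F)\bigr)\le\prod_L\bigl(1-r(L^-)\bigr)^{\nu(L)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toggle}]
Proposition \ref{prop:ineq} gives $p+p^2\le1$, that is, $p\le1/\mu$.
\end{proof}

\begin{rmk}
The powers of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ on the once-punctured torus give equality for every $T$. If no line is bare, the proposition gives $p+p^2\le1-p$, that is, $\lambda^n\ge\sigma^T$. This is where the silver ratio comes from.
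\end{rmk}

Let $M(j)$ be the maximum of $r(1-r)^j$ on $[0,1]$. Then $M(j)=j^j/(j+1)^{j+1}$ is decreasing, with $M(0)=1$, $M(1)=\frac14$ and $M(2)=\frac4{27}$. Put $\MM=\prod_LM(\nu(L))$.

\begin{cor}\label{cor:num}
\leavevmode
\begin{enumerate}
\item If $T=2$ and $\MM\le(4/27)^4$, then $\lambda^n\ge9$.
\item If $T=3$, and either $\MM\le(4/27)^4$ or at most one line is bare, then $\lambda^n>\mu^5$.
\item If $T=3$ and at most two lines are bare, then $\lambda^n>\mu^4$.
\end{enumerate}
\end{cor}

\begin{proof}
Multiplying the two formulas of Proposition \ref{prop:ineq} gives $(p^2+p^3)^{2T}\le\MM$. In (1) this gives $p\le\frac13$.

In (2) we claim that $\MM\le12^{-3}$. This holds if $\MM\le(4/27)^4$, or if no line is bare. If exactly one line is bare, then some line has $\nu\ge2$, since $\sum\nu(L)$ is even, and so $\MM\le\frac4{27}4^{-4}=12^{-3}$. Hence $p^2+p^3\le12^{-1/2}<0.289$. So $p<0.448$ and $\lambda^n>11.12>\mu^5$.

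In (3), $p^2+p^3\le4^{-2/3}<0.397$. So $p<0.52$ and $\lambda^n>7.1>\mu^4$.
\end{proof}

\subsection{Parity conditions}
From now on, $f$ reverses the orientation.

\begin{lemma}\label{lem:parity}
We have $T\equiv n\pmod2$.
\end{lemma}

\begin{proof}
Follow each of the $3n$ edges of an ideal triangulation through the flips, replacing the bottom edge of a tetrahedron by its top edge. This gives $3n$ bi-infinite chains of edges, which $f$ permutes. Along a chain, the slope changes sign exactly at the toggles. Since $f^m$ multiplies signs by $(-1)^m$, an orbit of $m$ chains accounts for a number of toggles of $\Gamma$ that is congruent to $m$ modulo $2$. Thus $T\equiv3n$.
\end{proof}

Call $f$ \textbf{linear} if every puncture has at most two prongs. By the Euler--Poincar\'e formula, filling in the punctures then gives a flat torus, or a sphere with four one-pronged points, which is double covered by a flat torus. The induced affine map of the torus has determinant $-1$. Hence a linear map has
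\begin{equation}\label{eq:linear}
\lambda=\tfrac12\bigl(\tau+\sqrt{\tau^2+4}\bigr)\ge\mu\qquad\text{for some integer }\tau\ge1.
\end{equation}

\begin{lemma}\label{lem:linear}
If $\alpha$ and $\beta$ together have at most one cycle with an even number of lines, then $f$ is linear.
\end{lemma}

\begin{proof}
By (C1) and Lemma \ref{lem:prongs}, at most one orbit of horizontal or vertical prongs has even size. A puncture of even period would give at least two such orbits. If a $j$-pronged puncture has odd period $m$, then $f^m$ acts as a reflection on its $2j$ alternately horizontal and vertical prongs. It fixes two of them, and the others give $j-1$ orbits of size $2m$. So $j\le2$.
\end{proof}

\subsection{A conjugacy relation}
Define three permutations of the faces by
$$\gamma=\psi\iota,\qquad\gamma'=\iota'\psi,\qquad\eta=\iota\psi=\psi\iota'.$$
Geometrically, they describe parallel lines on the mid-surface of Schleimer and Segerman \cite{SS23}, but we only need their algebra.

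\begin{lemma}\label{lem:conj}
On fan inputs $\gamma=\gamma'=\beta$. On toggle inputs
$$\gamma(L^+)=(\alpha^2L)^-,\qquad\gamma'(L^+)=(\beta^2L)^-,\qquad\eta(L^+)=\iota\bigl((\alpha\beta L)^-\bigr).$$
Moreover $\gamma=\eta\gamma'\eta^{-1}$. In particular, the permutations $\alpha^2$ and $\beta^2$ of the lines have the same number of cycles.
\end{lemma}

\begin{proof}
The formulas follow from Lemma \ref{lem:sides}, and $\gamma\eta=\psi^2=\eta\gamma'$. The cycles of $\gamma$ are obtained by concatenating lines along the cycles of $\alpha^2$, and those of $\gamma'$ by concatenating along the cycles of $\beta^2$.
\end{proof}

Since every face lies on a line, a fixed point of $\gamma$ or $\gamma'$ is the only face of a bare line.

\section{Analysis of small toggle graphs}\label{sec:small}

For positive integers $a$ and $b$, let $\lambda_{a,b}>1$ be the positive root of $t^{a+b}-t^a-t^b-1$. In this section we prove the following.

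\begin{thm}\label{thm:small}
Suppose that $f$ reverses the orientation and is not linear. Then $T\ge2$, and:
\begin{enumerate}
\item if $T=2$, then either $\lambda^n\ge9$, or $\lambda=\lambda_{a,b}$ for coprime odd integers $a,b$ with $a+b=n$;
\item if $T=3$, then either $\lambda^n>\mu^5$, or $n=3$ and $\lambda^n>\mu^4$.
\end{enumerate}
\end{thm}

A \textbf{double arrow} of the toggle graph is a pair of lines with the same initial toggle and the same terminal toggle. We first study graphs made of double arrows.

\subsection{Clusters}\label{sub:clusters}
In this subsection, assume that both lines leaving each toggle $t$ end at one toggle $\pi(t)$, and that $\pi^2$ is the identity.

Then $\beta$ and $\iota$ commute on lines, so $\alpha^2=\beta^2$ and $\gamma=\gamma'$. By Lemma \ref{lem:conj}, $\gamma$ commutes with $\eta=\iota\gamma\iota$. Since $\pi^2$ is the identity, each cycle of $\gamma$ consists of one or both of the lines ending at a single toggle.

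Declare two toggles equivalent if a line ending at one crosses a line ending at the other. The classes of the equivalence relation this generates are the \textbf{clusters}. The lines of a cluster are those ending at its toggles. Their faces form one orbit $\Omega$ of $\langle\gamma,\iota\rangle$.

\begin{lemma}\label{lem:cluster}
A cluster with at least two toggles has no bare line. If it has exactly two toggles, then either its four lines all have $\nu=1$, or $\MM\le(4/27)^4$.
\end{lemma}

\begin{proof}
The group $G=\langle\gamma,\eta\rangle$ is abelian and normalized by $\iota$. So $\Omega=GF\cup\iota GF$ for any $F\in\Omega$, and an element of $G$ that fixes $F$ fixes $GF$ pointwise.

Let $L$ be a line of the cluster with $j$ faces, and put $F=\gamma^{-1}(L^-)$. This is an input of the toggle at the end of $L$, so $\gamma^jF=L^+\in\{F,\iota F\}$. If $\gamma^jF=\iota F$, then $GF=\Omega$ and $\eta^j\gamma^jF=\iota\gamma^jF=F$, so
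\begin{equation}\label{eq:klein}
\eta^j=\gamma^{-j}\quad\text{on }\Omega.
\end{equation}

Suppose $j=1$. If $\gamma F=F$, then $\gamma$ fixes $GF$ pointwise, so $\Omega$ contains only toggle inputs and there are no crossings. If $\gamma F=\iota F$, then $\Omega$ is a single cycle of $\gamma$ by \eqref{eq:klein}. Either way the cluster has one toggle. This proves the first claim.

Now let the cluster have two toggles. If all four lines have $\nu\ge2$, then $\MM\le(4/27)^4$. So we may choose $L$ with $j=2$.

Suppose $\gamma^2F=F$. Then each cycle of $\gamma$ in $GF$ is a line with two faces. If $GF=\Omega$, we are done. Otherwise $GF$ contains exactly one input of each of the two toggles, so $|GF|=4$ and $|\Omega|=8$. Again all four lines have two faces.

Suppose $\gamma^2F=\iota F$. By \eqref{eq:klein}, $\Omega$ consists of at most two cycles of $\gamma$. So there are exactly two, one for each toggle. They are exchanged by $\eta$ and have a common size $s\ge4$. As $\eta^s=\iota\gamma^s\iota$ is trivial on $\Omega$, the number $s$ is even. If $s\equiv2\pmod4$, then $i=1+s/2$ is even, and
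$$\iota\gamma^iF=\eta^i\gamma^2F=\gamma^{2-i}F=\gamma^iF.$$
This is impossible, because $\iota$ has no fixed point. So $s=4$ or $s\ge8$. If $s=4$, all four lines have $\nu=1$. If $s\ge8$, then $\nu(\iota L)\ge5$ and one of the other two lines has $\nu\ge3$. Hence $\MM\le M(1)^2M(3)M(5)<(4/27)^4$.
\end{proof}

Three configurations remain, and we compute them explicitly.

\begin{lemma}\label{lem:explicit}
Suppose that $\{s,t\}$ is a cluster whose four lines have $\nu=1$.
\begin{enumerate}
\item If $T=2$, then $\lambda=\lambda_{a,b}$ for coprime odd integers $a,b$ with $a+b=n$.
\item If $T=3$, $\pi(s)=s$, $\pi(t)\ne t$, and the two remaining lines are bare, then $n=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_1,A_2$ end at $s$ and $B_1,B_2$ end at $t$. One of the two fans is a crossing of an $A$-line with a $B$-line, hence so is the other. Choose indices so that $A_i$ crosses $B_i$ at the fan $\phi_i$, and write $\bar\imath=3-i$.

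We may change $\ell$ by a coboundary. That is, we choose numbers $\omega(v)>0$ at the vertices, and multiply $\lambda^{-\ell(F)}$ by $\omega(v)/\omega(v')$ for each arrow $F$ from $v$ to $v'$. This preserves the lengths of closed paths, the total length $2n$, and the equalities in Lemma \ref{lem:sides}. We arrange that $\ell(A_1^+)=\ell(A_2^+)=\ell(B_1^+)=0$, and put $\theta=\ell(B_2^+)$.

The two sides $(A_i^-,B_i^+)$ have a common length $a$, and the two sides $(B_i^-,A_i^+)$ have a common length $b$. So
$$\ell(A_1^-)=a,\qquad\ell(A_2^-)=a-\theta,\qquad\ell(B_1^-)=\ell(B_2^-)=b.$$
For each of the four lines $L$, consider the paths
$$P(L)=\bigl(L^+,(\alpha L)^-\bigr),\qquad Q(L)=\bigl(L^+,\beta L,(\alpha\beta L)^-\bigr).$$
By Lemma \ref{lem:sides}, $Q(A_i)$ and $Q(B_i)$ have the same endpoint and the same length. The paths $Q(A_i)$, $P(A_i)$ and $P(B_i)$ end at the tetrahedra whose bottom edges are the top edge of $\phi_i$ and its two minor edges. So the last relation of \eqref{eq:widths} at $\phi_i$ reads
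\begin{equation}\label{eq:flow}
\omega(\phi_i)=\sum_{R\in\{P(A_i),P(B_i),Q(A_i)\}}\lambda^{-\ell(R)}\,\omega(\text{endpoint of }R).
\end{equation}

For $T=2$, let $\epsilon=0$ if $\beta$ preserves the indices of the $A_i$, and $\epsilon=1$ if it exchanges them. Define $\epsilon'$ likewise for the $B_i$. Then $2n=2a+2b$. Put $x=\lambda^{-a}$ and $y=\lambda^{-b}$. We must show that $x+y+xy=1$.

\emph{Case $T=2$, $\pi(s)=t$.} Let $\epsilon''\in\{0,1\}$ be congruent to $\epsilon+\epsilon'$ modulo $2$. The equality $\ell(Q(A_1))=\ell(Q(B_1))$ reads
$$(b+\epsilon\theta)+\bigl(a-(1-\epsilon'')\theta\bigr)=(a-\epsilon'\theta)+b.$$
Since $\epsilon+\epsilon'+\epsilon''$ is even, this forces $\theta=0$. The three paths in \eqref{eq:flow} now have lengths $b$, $a$ and $a+b$. Adding the equations for $i=1,2$ gives $x+y+xy=1$.

\emph{Case $T=2$, $\pi(s)=s$.} Here $\alpha\beta A_i=A_{\bar\imath}$ and $\alpha\beta B_i=B_{\bar\imath}$. The equalities $\ell(Q(A_i))=\ell(Q(B_i))$ read
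$$2a-(1+\epsilon)\theta=2b+\epsilon'\theta,\qquad2a-(1-\epsilon)\theta=2b+(2-\epsilon')\theta.$$
So $\theta=a-b$ and $(\epsilon+\epsilon'-1)\theta=0$. If $\theta=0$, we conclude as in the previous case. Otherwise we may assume $\epsilon=0$ and $\epsilon'=1$, by the symmetry between $s$ and $t$. Then $\alpha A_i=A_{\bar\imath}$ and $\alpha B_i=B_i$, and \eqref{eq:flow} becomes
$$(1-y)\,\omega(\phi_1)=(y+xy)\,\omega(\phi_2),\qquad(1-x)\,\omega(\phi_2)=(x+xy)\,\omega(\phi_1).$$
Multiplying these gives $(1-x-y-xy)(1+xy)=0$, as required.

In both cases, $a$ and $b$ are lengths of directed closed paths through exactly one toggle. So they are positive odd integers by (C1). Every arrow has length in $\ZZ a+\ZZ b$, and some closed path has length $1$, so $a$ and $b$ are coprime. This proves (1).

\emph{Case $T=3$.} The bare lines are $C_i=\beta B_i$. Using the freedom at the third toggle, we arrange that $\ell(C_1)=0$. The path $Q(A_i)$ ends at $\phi_{\bar\imath}$. Hence so does $Q(B_i)$, which forces $\beta C_i=B_i$. The two sides starting at $t$ are then $(C_i,B_i,C_{\bar\imath})$, and comparing their lengths gives $\theta=0$. Now $\ell(Q(A_i))=\ell(Q(B_i))$ reads $2a=\ell(C_i)+b$. So $\ell(C_2)=0$ and $b=2a$. All lengths are multiples of $a=\ell(A_1)>0$, so $a=1$ and $2n=2a+2b=6$.
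\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}
Every vertex of the toggle graph has two incoming and two outgoing arrows. We go through all such graphs with at most three vertices, connected or not. We record the cycle types of $\alpha$ and $\beta$ as an unordered pair. Note that a loop is fixed by exactly one of $\alpha$ and $\beta$. Note also that on squaring, an odd cycle remains one cycle and an even cycle splits into two.

\subsection*{Case $T=1$}
The types are $(1,1)$ and $(2)$. So $f$ would be linear by Lemma \ref{lem:linear}.

\subsection*{Case $T=2$, no double arrow}
There is a loop at each vertex and one arrow in each direction between them. The types are either $(1,1,2)$ and $(4)$, which contradicts Lemma \ref{lem:conj}, or $(1,3)$ and $(1,3)$, which makes $f$ linear.

\subsection*{Case $T=2$, two double arrows}
The two toggles form one cluster. If $\pi$ is the identity, this holds because $\Gamma$ is connected. If $\pi$ exchanges them, it holds because otherwise coloring each line by its terminal toggle would contradict (C2). Now Lemma \ref{lem:cluster}, Corollary \ref{cor:num}(1) and Lemma \ref{lem:explicit}(1) prove part (1) of the theorem.

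\subsection*{Case $T=3$, no double arrow}
The adjacency matrix is the all-ones matrix minus a permutation matrix, which leaves three graphs. The table lists all possible pairs of types and the numbers of cycles of the squares.
$$\begin{array}{l|l|l}
\text{toggle graph}&\text{types}&\text{cycles of squares}\\\hline
\text{directed triangle, three loops}&(6),\ (1,1,1,3)&2,\ 4\\
&(1,5),\ (1,1,4)&2,\ 4\\\hline
\text{triangle in both directions}&(3,3),\ (2,2,2)&2,\ 6\\
&(6),\ (2,4)&2,\ 4\\\hline
\text{path in both directions,}&(6),\ (1,1,2,2)&2,\ 6\\
\text{a loop at each end}&(1,5),\ (1,2,3)&2,\ 4\\
&(3,3),\ (1,1,4)&2,\ 4
\end{array}$$
Every row contradicts Lemma \ref{lem:conj}.

\subsection*{Case $T=3$, one double arrow, which is a pair of loops}
The graph is the disjoint union of the graphs in the first two cases above. The pair of loops contributes two cycles to each of $\alpha^2$ and $\beta^2$. By Lemma \ref{lem:conj}, the other component must therefore contribute the types $(1,3)$ and $(1,3)$. There is only one even cycle, so $f$ would be linear.

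\subsection*{Case $T=3$, one double arrow, which is not a pair of loops}
The lines are
$$X,Y:1\to2,\qquad U:2\to1,\qquad V:2\to3,\qquad Z:3\to1,\qquad W:3\to3,$$
so $\iota=(X\,Y)(U\,Z)(V\,W)$. Replacing $f$ by $f^{-1}$ and exchanging the horizontal and vertical directions reverses all lines and exchanges the two kinds of prongs. It gives a toggle graph of the same shape. So we may assume $\beta W=W$, and hence $\beta V=Z$. Choose the names so that $\beta U=X$ and $\beta Z=Y$.

If $\beta X=V$, then the types are $(1,5)$ and $(6)$, and $f$ would be linear. Hence
\begin{align*}
\beta&=(W)(U\,X)(V\,Z\,Y),&\beta^2&=(W)(U)(X)(V\,Y\,Z),\\
\alpha&=(U\,Y)(X\,V\,W\,Z),&\alpha^2&=(U)(Y)(X\,W)(V\,Z).
\end{align*}
By Lemma \ref{lem:conj},
$$\eta(U^+)=\iota(V^-),\qquad\eta(X^+)=\iota(Y^-),\qquad\eta(W^+)=\iota(Z^-).$$
The fixed points of $\gamma'$ are the bare lines among $U,X,W$. The map $\eta$ sends them bijectively to the fixed points of $\gamma$, which are the bare lines among $U,Y$.

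If $U$ were bare, then $\iota(V^-)$ would be fixed by $\gamma$, and so would be a toggle input. Then $V^-=V^+$ and $\eta(U^+)=W^+$, which is not fixed by $\gamma$. In the same way, if $X$ were bare, then $\eta(X^+)=X^+$, which is not fixed by $\gamma$. If $W$ were bare, then $\eta(W^+)=U^+$ would be fixed by $\gamma$, so $U$ would be bare. Thus $\gamma'$ has no fixed point. Neither has $\gamma$, so $Y$ is not bare.

Suppose that $V$ and $Z$ are both bare. Then $\eta(W^+)=U^+$ and $\eta(U^+)=W^+$. The map $\eta$ takes cycles of $\gamma'$ to cycles of $\gamma$. Writing $|L|$ for the number of faces of $L$, we get $|W|=|U|$ and $|U|=|W|+|X|$, which is absurd.

So at most one line is bare, and $\lambda^n>\mu^5$ by Corollary \ref{cor:num}(2).

\subsection*{Case $T=3$, three double arrows}
Here $\beta$ commutes with $\iota$. If the double arrows form a directed triangle, the types are $(3,3)$ and $(6)$, and $f$ would be linear. Otherwise Section \ref{sub:clusters} applies.

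If all three toggles form one cluster, then no line is bare and $\lambda^n>\mu^5$. If not, then since $\Gamma$ is connected, $\pi$ is a transposition and its fixed toggle $s$ lies in a cluster $\{s,t\}$. By Lemma \ref{lem:cluster} and Corollary \ref{cor:num}(2), we have $\lambda^n>\mu^5$ unless the four lines of this cluster have $\nu=1$ and the other two are bare. In that case $n=3$ by Lemma \ref{lem:explicit}(2), and $\lambda^n>\mu^4$ by Corollary \ref{cor:num}(3).

This exhausts the cases and proves Theorem \ref{thm:small}.\qed

\section{The lower bounds in Theorem \ref{thm:main}}\label{sec:lower}

For $0\le s<1$, let $u(s)$ be the positive solution of
$$e^{-(1-s)u}+e^{-(1+s)u}+e^{-2u}=1.$$
The left side decreases in $u$ and increases in $s$, so $u(s)$ is continuous and strictly increasing. We have
\begin{equation}\label{eq:u}
\lambda_{a,b}^{a+b}=e^{2u(|a-b|/(a+b))},\qquad e^{2u(0)}=\sigma^2,\qquad e^{2u(1/2)}=\mu^4.
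\end{equation}
If $a,b$ are coprime and odd with $a+b=2k\ge4$, then $|a-b|\ge2$, and $|a-b|\ge4$ when $k$ is odd. Therefore $\lambda_{a,b}\ge\delta_k$. Also $\delta_k^{2k}>\sigma^2$ for all $k\ge2$, and $\delta_k^{2k}\le\mu^4$ for $k\ne3$.

\subsection{The general case}
Let $n\ge5$ be odd. Then $T$ is odd by Lemma \ref{lem:parity}. If $f$ is linear, or if $T\ge5$, then $\lambda^n\ge\mu^5$ by \eqref{eq:linear} or Theorem \ref{thm:toggle}. Otherwise $T=3$, and Theorem \ref{thm:small}(2) gives $\lambda^n>\mu^5$.

Let $n=2k\ge4$ with $k\ne3$. Then $T$ is even. If $f$ is linear, or if $T\ge4$, then $\lambda^n\ge\mu^4\ge\delta_k^n$. Otherwise $T=2$, and Theorem \ref{thm:small}(1) gives $\lambda^n\ge9>\delta_k^n$ or $\lambda=\lambda_{a,b}\ge\delta_k$.

\subsection{Euler characteristic $-6$}
Here we eliminate polynomials using the Lefschetz formula, a method due to Lanneau and Thiffeault \cite{LT11}. Suppose that $n=6$ and $\lambda<\delta_3$.

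Fill in the punctures to get a closed surface of genus $g$. Let $\widetilde S$ be its branched double cover orienting the foliations, with deck involution $\kappa$; it is disconnected if the foliations are orientable. Let $H$ be the $(-1)$-eigenspace of $\kappa$ on $H^1(\widetilde S;\QQ)$. Then $\dim H=2g$ if the foliations are orientable. Otherwise $\dim H$ is $2g-2$ plus the number of odd-pronged punctures. Since $S$ has $8-2g\ge2$ punctures, $\dim H\le6$. Equality holds only if
\begin{enumerate}
\item[(i)] the foliations are orientable and there are two punctures, or
\item[(ii)] all punctures are odd-pronged.
\end{enumerate}

Let $\tilde f$ be the lift of $f$ that preserves the orientation of the vertical leaves. Then $\lambda$ is an eigenvalue of $\tilde f$ on $H$. Since $\tilde f$ is anti-symplectic, the eigenvalues are invariant under $z\mapsto-1/z$ \cite[Proposition 4.2]{LS20}. For a pseudo-Anosov map with orientable foliations, the leading eigenvalue on cohomology is simple and all others have smaller modulus \cite[Theorem 5.3]{McM03}. Applied to $\tilde f^2$, this shows that all eigenvalues on $H$ other than $\lambda$ have modulus less than $\lambda$.

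Put $y=\lambda-1/\lambda$. Then $0<y<y_0$, where $y_0=\delta_3-1/\delta_3\in(0.71,0.716)$ is the real root of $t^3-t^2+3t-2$. Each Galois conjugate of $y$ has the form $z-1/z$ for two distinct eigenvalues $z$ and $-1/z$. So $y$ has degree at most $3$. For a conjugate $\xi+i\zeta\ne y$ we have $1/\lambda<|z|<\lambda$, and therefore
\begin{equation}\label{eq:ellipse}
\frac{\xi^2}{y^2}+\frac{\zeta^2}{y^2+4}<1.
\end{equation}
The norm of $y$ is a nonzero integer, so not all conjugates are real. Hence the minimal polynomial of $y$ is a cubic
$$h(t)=t^3-At^2+Bt-C$$
with roots $y$ and $\xi\pm i\zeta$. It follows that $\dim H=6$, and that $\tilde f$ has characteristic polynomial $t^3h(t-1/t)$ on $H$. Moreover $C\ge1$ and $h(y_0)>0$. Since $A=y+2\xi\in(-y,3y)$, we have $A\in\{0,1,2\}$.

For even $j$, we claim that the trace $\tau_j$ of $\tilde f^j$ on $H$ equals the number of points of $S$ fixed by $f^j$ plus the number of vertical prongs fixed by $f^j$.

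In case (i), the Lefschetz number of $f^j$ on the closed surface is $2-\tau_j$. Each regular fixed point has index $-1$. Each of the two punctures has index $1$ minus its number of fixed vertical prongs. This gives the claim.

In case (ii), the Lefschetz number of $\kappa\tilde f^j$ minus that of $\tilde f^j$ is $2\tau_j$. Above a regular fixed point lie either two fixed points of $\tilde f^j$ of index $-1$, or two fixed points of $\kappa\tilde f^j$ of index $1$. Above a fixed $m$-pronged puncture lies one point. Its index for $\kappa\tilde f^j$ is $1$. Its index for $\tilde f^j$ is $1-2m$ if $f^j$ fixes the prongs, and $1$ otherwise. This gives the claim again.

Consequently $0\le\tau_2\le\tau_4$. Newton's identities give
$$\tau_2=A^2-2B+6,\qquad\tau_4=A^4-4A^2B+2B^2+4AC+4(A^2-2B)+6.$$

\emph{Suppose $A=0$.} From $h(1)>0$ we get $B\ge1$, and from $\tau_2\ge0$ we get $B\le3$. Then $\tau_4-\tau_2=2B(B-3)\ge0$ forces $B=3$. The characteristic polynomial is now $t^6-Ct^3-1$, which has three roots of modulus $\lambda$. This is a contradiction.

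\emph{Suppose $A=1$.} From $\tau_2\ge0$ we get $B\le3$. Then $h(y_0)=(B-3)y_0+2-C>0$ forces $C=1$ and $B\in\{2,3\}$. In both cases $\tau_4=2B^2-12B+15<0$, a contradiction.

\emph{Suppose $A=2$.} Then $y>\frac23$, so $\xi=1-y/2$ lies in $(0.642,\frac23)$ and $\xi^2/y^2>0.8$. By \eqref{eq:ellipse}, $\zeta^2<0.904$. So $C=y(\xi^2+\zeta^2)<0.716\,(0.445+0.904)<1$, a contradiction.

Hence $\lambda\ge\delta_3$, and all lower bounds in Theorem \ref{thm:main} are proved.

\section{Sharpness of Theorem \ref{thm:main}}\label{sec:sharp}

For each $k\ge2$, an orientation-reversing fully-punctured map with $n=2k$ and $\lambda=\delta_k$ is given in \cite[Proposition 5.1]{LLT24}. For $n=5$, take $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ on the torus, punctured at the five fixed points of its fourth power. This map has $\lambda=\mu$.

For large odd $n$ we use the construction of \cite[Section 3]{LS20} and \cite[Section 5]{LLT24} with a general rotation, and remove one more periodic orbit.

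\begin{prop}\label{prop:examples}
Let $a,b$ be coprime positive odd integers with $a+b\ge4$. There is an orientation-reversing fully-punctured pseudo-Anosov map with $n=2a+b$ and $\lambda=\lambda_{a,b}$.
\end{prop}

\begin{proof}
Put $m=a+b$. Take an open annulus with $m$ evenly spaced marked points on its core circle. Let $\rho$ be the reflection in the core circle, composed with the rotation by $q$ steps, where $qa\equiv1\pmod m$. Name the marked points $z_i$, for $i\in\ZZ/m$, so that $\rho(z_i)=z_{i+1}$. Then $z_i$ and $z_{i+a}$ are neighbors on the circle. Let $\varphi$ be the half twist about the arc from $z_0$ to $z_a$, followed by $\rho$. It permutes the marked points in two cycles, of lengths $a$ and $b$.

Let $\Sigma$ be the double cover of the annulus that is branched at the marked points and trivial over the ends. Then $\chi(\Sigma)=-m$. The arc from $z_i$ to $z_{i+a}$ lifts to a closed curve $c_i$, which meets each of $c_{i\pm a}$ once and misses the other curves. The complement of the curves consists of once-punctured discs. Since $a$ is odd and $m$ is even, the curves of even index and those of odd index form two multicurves.

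The map $\varphi$ lifts to a map $\hat\varphi$, which is a Dehn twist about $c_0$ followed by an orientation-reversing symmetry taking each $c_i$ to $c_{i+1}$. So $\hat\varphi^{2m}$ is a product of positive twists about the curves of one multicurve and negative twists about those of the other, in which every curve occurs. By Penner's theorem \cite{Pen88}, $\hat\varphi$ is pseudo-Anosov, with invariant foliation carried by the smoothing of $\bigcup c_i$. In particular it has no singularities in $\Sigma$.

On the measures defined by the curves, $\hat\varphi$ acts by $c_i\mapsto c_{i+1}$ for $i\ne\pm a$ and by $c_{\pm a}\mapsto c_{\pm a+1}+c_1$. This matrix is primitive, with characteristic polynomial $t^m-t^a-t^b-1$. So the stretch factor is $\lambda_{a,b}$.

The pseudo-Anosov representative of $\hat\varphi$ is a lift of that of $\varphi$, so the branch points contain a periodic orbit of size $a$. Removing this orbit from $\Sigma$ gives the required map.
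\end{proof}

Let $n$ be large and odd. We can choose $a$ coprime to $2n$ with $a/n\to\frac15$ as $n\to\infty$. Indeed, by inclusion--exclusion, an interval of length $\varepsilon n$ contains $n^{1-o(1)}$ integers coprime to $2n$, for each fixed $\varepsilon>0$. Then $b=n-2a$ is odd and coprime to $a$. We have $(b-a)/(a+b)\to\frac12$ and $n/(a+b)\to\frac54$. By \eqref{eq:u}, $\lambda_{a,b}^n\to\mu^5$. This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:set}}\label{sec:set}

Suppose $\lambda^n<\sigma^2$. Since $\sigma^2<\mu^4$, Theorem \ref{thm:toggle} gives $T\le3$. By \eqref{eq:u}, $\lambda_{a,b}^{a+b}\ge\sigma^2$ for all $a,b$. So Theorem \ref{thm:small} shows that $f$ is linear.

In the notation of \eqref{eq:linear}, the inequality $\lambda^n<\sigma^2$ means that either $n=1$ and $\tau\le5$, or $n\in\{2,3\}$ and $\tau=1$. These give exactly the six numbers in the statement, with $\mu^3$ occurring twice.

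All six are realized. For $n=1$, take $\left(\begin{smallmatrix}\tau&1\\1&0\end{smallmatrix}\right)$ on the once-punctured torus. For $\mu^2$, take the map induced by $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ on the four-punctured sphere. The density in $[\sigma^2,\infty)$ is part of \cite[Theorem 1.3]{LLT24}.\qed

\section{Discussion and further questions}\label{sec:questions}

The exact minimum for odd $n\ge7$ remains open. For large $n$, Theorem \ref{thm:main} shows that a minimizer has normalized stretch factor close to $\mu^5$, and so has at most five toggles. The next step would be to list the triangulations with five toggles. We do not know whether the maps of Proposition \ref{prop:examples} are eventually optimal.

The orientation-preserving minimum of \cite{HT22} for $n=6$ is approximately $1.4013$, while $\delta_3\approx1.4196$. So the comparison between the two orientation types in \cite[Corollary 1.2]{LLT24} does reverse at $k=3$, as anticipated there.

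Theorem \ref{thm:toggle} also applies to orientation-preserving maps. For these, the argument of Lemma \ref{lem:parity} shows that $T$ is even, so a normalized stretch factor below $\mu^4$ forces $T=2$. This may lead to a proof of Tsang's classification \cite{Tsa23} without a computer.

Finally, consider an orientation-reversing pseudo-Anosov map of a closed surface of genus $g\ge3$ with $s$ singularities. Puncturing them gives $\lambda^{2g-2+s}>\sigma^2$, however they are permuted. For closed surfaces of small genus, see \cite{LS20,DLLP26}. A sharp asymptotic bound for closed surfaces would require a version of Proposition \ref{prop:ineq} that remains efficient when $s$ is proportional to $g$.

\end{document}
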